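\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}

\title[Decomposition of K\"ahler-Einstein $\Q$-Fano varieties]
{A short proof of the decomposition theorem for K\"ahler-Einstein $\Q$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K\"ahler-Einstein $\Q$-Fano variety. By a theorem of Druel, Guenancia and P\u{a}un, $T_X$ is polystable and some quasi-\'etale cover of $X$ is an isometric product of K\"ahler-Einstein $\Q$-Fano varieties with stable tangent sheaves. We give a short proof. Polystability comes from a classical growth estimate and one integration by parts on the regular locus. The product structure comes from the base point free theorem and elementary covering theory. No theory of singular foliations and no algebraicity criterion for leaves is used.
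\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a compact K\"ahler manifold with $\Ric\om=\om$. Curvature decreases in holomorphic subbundles, so no subsheaf of $T_X$ has larger slope than $T_X$, and a saturated subsheaf of the same slope is parallel. As $X$ is complete and simply connected, de Rham's theorem then writes $X$ as a product of K\"ahler-Einstein manifolds with stable tangent bundles.

K\"ahler-Einstein metrics also make sense on Fano varieties with klt singularities \cite{EGZ,BBEGZ}. There, both halves of the argument meet an obstacle: the regular locus is not compact, and the metric is not complete. Druel, Guenancia and P\u{a}un showed that the conclusion survives after a finite cover.

\begin{bigthm}[{\cite[Theorem~A]{DGP}}]\label{main}
Let $\om$ be a K\"ahler-Einstein metric on a $\Q$-Fano variety $X$.
\begin{enumerate}
\item[$(i)$] The sheaf $T_X$ is $c_1(X)$-polystable.
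\item[$(ii)$] There are K\"ahler-Einstein $\Q$-Fano varieties $(Y_i,\om_i)$, $i\in I$, and a quasi-\'etale cover $f\colon\prod_{i\in I}Y_i\to X$ such that $f^*\om=\sum_{i\in I}\pr_i^*\om_i$ and each $T_{Y_i}$ is $c_1(Y_i)$-stable.
\end{enumerate}
\end{bigthm}

In \cite{DGP}, part $(i)$ is obtained by the method of \cite{Enoki,Gue}: slopes are computed with smooth approximations of $\om$ on a resolution, and the error terms in their Ricci curvature are estimated one by one. For $(ii)$, the summands of $T_X$ are shown to have algebraic leaves by means of \cite{BM}, and a general splitting theorem for such foliations is proved. That theorem rests on weakly regular foliations, canonical singularities of foliations, pull-backs of reflexive forms and a study of the family of leaves.

H\"oring \cite{Hor} has since treated arbitrary splittings of $T_X$ on varieties of Fano type, using the same splitting theorem. Very recently, Xu and Zhuang \cite{XZ} obtained polystability and the product structure algebraically, under the weaker hypothesis of K-semistability; see also Papazachariou \cite{Pap}. Their proof again starts from the algebraicity of leaves. It goes through filtrations of the anticanonical ring, a sharp Le~Potier-Simpson bound, weak positivity and the canonical bundle formula.

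The purpose of this note is to prove Theorem~\ref{main} directly from standard results.

\subsection*{Strategy of proof of Theorem~\ref{main}}
The argument has two parts.

\medskip

$\bullet$ On a resolution, $\om$ grows at most polynomially along the exceptional divisor $E$ (Lemma~\ref{growth}). Twisting the determinant of a subsheaf $\sF\subset T_X$ by $-kE$ does not change its degree. For large $k$, the norm of the resulting polyvector field tends to zero along $E$. Its superlevel sets are then compact, so we can integrate by parts with the metric $\om$ itself, and no error term appears (Theorem~\ref{polystable}).

\medskip

$\bullet$ If $T_X=\sF_1\oplus\sF_2$ is a parallel splitting, then each $\det\sF_i$ has plurisubharmonic weights. Their sum is bounded, so each of them is bounded. Hence $\det\sF_i$ is nef, and therefore semiample. This gives a finite morphism $X\to X_1\times X_2$, which turns out to be \'etale over a product of open sets. A lemma on subgroups of a product of two groups then provides the cover (Theorem~\ref{splitting}).

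\subsection*{Some remarks about the proof}\,

\medskip

$\bullet$ Lemma~\ref{growth} is not new. It is the Laplacian estimate of Yau, Tsuji and P\u{a}un \cite{Yau,Tsuji,Paun}, arranged as in \cite[Appendix~B]{BBEGZ}. This estimate is also an input to \cite{DGP}, where it is quoted. We include the proof because the result is usually stated only on compact subsets of $X_\reg$. Studying $\sF$ through the Bochner formula for $\det\sF\to\wedge^rT_X$ is classical too; see \cite{Koba}, and \cite{CW} for normal varieties.

\medskip

$\bullet$ Bakker, Guenancia and Lehn \cite{BGL} split a singular Ricci-flat metric into currents with bounded potentials. A finite morphism to a product defined by two semiample classes occurs in \cite[Theorem~1.3]{XZ}, and two such contractions occur in work of Brivio and Papazachariou reported in \cite[Remark~1.7]{Pap}. In those papers semiampleness comes from the equality case of a volume estimate, whereas here it is read off the metric. The remark that a diagonal action which is faithful on both factors is free in codimension one is also used in \cite{XZ}.

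\medskip

$\bullet$ The general splitting theorem for foliations and the theorem on the canonical extension of $T_X$ in \cite{DGP} are neither used nor reproved here.

\section{Polystability of the tangent sheaf}

\subsection{Set-up}
We work over $\mathbb C$ and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The \emph{weights} of a metric $h$ on a line bundle $L$ are the functions $\phi=-\log|e|_h^2$, where $e$ is a local frame. Its curvature is $c_1(L,h)=dd^c\phi$. The Ricci form of a K\"ahler metric is the curvature of the induced metric on the anticanonical bundle. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one.

\begin{dfn}
A \emph{$\Q$-Fano variety} is a projective klt variety $X$ with $-K_X$ ample. A \emph{K\"ahler-Einstein metric} on $X$ is the curvature current $\om$ of a metric on the $\Q$-line bundle $-K_X$ with locally bounded psh weights, such that $\om$ is a K\"ahler form on $X_\reg$ and $\Ric\om=\om$ there.
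\end{dfn}

\subsubsection{Standard results}
We use the following facts. In all of them, $(M,\om_0)$ is a compact K\"ahler manifold of dimension $n$.

\begin{enumerate}
\item[(F1)] On a normal complex space, a psh function defined off an analytic subset of codimension at least two extends, by upper limits, to a psh function. In particular it is locally bounded above near that subset \cite{GR}.

\item[(F2)] The product of $n$ closed positive $(1,1)$-currents on $M$ with bounded local potentials is a positive measure with no mass on proper analytic subsets. Its total mass is the product of the cohomology classes. On any open set, it is weakly continuous under locally uniform convergence of the potentials \cite{BT}.

\item[(F3)] Every quasi-psh function on $M$ is the decreasing limit of smooth functions $u_j$ with $dd^cu_j\ge-C\om_0$, where $C$ is independent of $j$ \cite{Dem}.

\item[(F4)] Let $\theta$ be a smooth closed semipositive $(1,1)$-form with $\int_M\theta^n>0$. Let $p>1$ and $0<t\le1$. For every smooth $F>0$ with $\int_MF\om_0^n=\int_M(\theta+t\om_0)^n$, there is a K\"ahler form $\theta+t\om_0+dd^c\phi$ with volume form $F\om_0^n$ and $\sup\phi=0$ \cite{Yau}. Moreover, $\|\phi\|_{L^\infty}$ is bounded in terms of $M,\om_0,\theta,p$ and an upper bound for $\|F\|_{L^p}$, independently of $t$ \cite{EGZ,DP}. Finally, two bounded $\theta$-psh functions with the same Monge-Amp\`ere measure differ by a constant \cite[Theorem~A]{BEGZ}.

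\item[(F5)] There is a constant $B\ge0$ such that every K\"ahler form $\eta$ on $M$ satisfies the Aubin-Yau inequality \cite{Siu}, \cite[Appendix~B]{BBEGZ}
\[
\tr_\eta dd^c\log\tr_{\om_0}\eta\ \ge\ -\frac{\tr_{\om_0}\Ric\eta}{\tr_{\om_0}\eta}-B\tr_\eta\om_0 .
\]
\end{enumerate}

\subsubsection{Notation}
From now on, $(X,\om)$ is a K\"ahler-Einstein $\Q$-Fano variety of dimension $n$, and $U:=X_\reg$. The slope of a torsion-free sheaf $\sF$ of rank $r>0$ is $\mu(\sF):=\frac1r\,c_1(\sF)\cdot c_1(X)^{n-1}$.

Let $\pi\colon M\to X$ be a resolution obtained by blow-ups over the singular locus, such that $E:=M\setminus U=\sum E_k$ is a simple normal crossing divisor. Write $K_M=\pi^*K_X+\sum a_kE_k$, so that $a_k>-1$. Fix a smooth metric $h_X$ on $-K_X$ whose curvature $\om_X$ is a multiple of a Fubini-Study form, and set $\theta:=\pi^*\om_X$.

Let $s_k$ be the canonical section of $\sO_M(E_k)$. For suitable rational $\varepsilon_k>0$, the class $\pi^*c_1(X)-\sum\varepsilon_kE_k$ is ample. So we can choose smooth metrics with $|s_k|\le1$ and a K\"ahler form $\om_0$ on $M$ such that
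\begin{equation}\label{barrier}
\om_0=\theta+dd^c\psi\quad\text{on }U,\qquad\text{where }\psi:=\sum\varepsilon_k\log|s_k|^2\le0 .
\end{equation}
We put $|s_E|:=\prod|s_k|$.

By definition, $\om$ is the curvature of $h_Xe^{-\vp}$ for a bounded $\om_X$-psh function $\vp$. Let $h_\om$ be the metric induced by $\om$ on $\det T_U$. Since $\Ric\om=\om$, the function $\log(h_\om/h_Xe^{-\vp})$ is pluriharmonic on $U$. It is constant by (F1) and the maximum principle. After adding a constant to $\vp$, we thus have
\begin{equation}\label{KE}
h_\om=h_Xe^{-\vp},\qquad\text{that is,}\qquad
(\theta+dd^c\vp)^n=e^{-\vp}\prod|s_k|^{2a_k}\,dV
\end{equation}
on $U$, where $dV$ is a smooth volume form on $M$.

\subsection{Growth of the K\"ahler-Einstein metric}

\begin{lem}\label{growth}
There are $C>0$ and $N\in\mathbb N$ such that $\om\le C|s_E|^{-2N}\om_0$ on $U$.
\end{lem}

\begin{proof}
The right-hand side of the Monge-Amp\`ere equation \eqref{KE} is $e^{u-v}\om_0^n$, where
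\[
u:=\log\frac{dV}{\om_0^n}+\sum_{a_k>0}a_k\log|s_k|^2,\qquad
v:=\vp+\sum_{a_k<0}|a_k|\log|s_k|^2
\]
are quasi-psh on $M$. As $a_k>-1$, we have $e^{-v}\in L^p$ for some $p>1$. Take $u_j\downarrow u$ and $v_j\downarrow v$ as in (F3). By (F4), there are K\"ahler forms
\[
\eta_j=\theta+\tfrac1j\om_0+dd^c\vp_j\quad\text{with}\quad
\eta_j^n=c_je^{u_j-v_j}\om_0^n,\quad\sup\vp_j=0,
\]
where the $c_j$ are normalizing constants. Since $e^{u_j-v_j}\le e^{u_1-v}\in L^p$, we have $c_j\to1$, and the $\vp_j$ are uniformly bounded. All constants below are independent of $j$.

Set $\tau_j:=\tr_{\om_0}\eta_j$ and $\Delta_j:=\tr_{\eta_j}dd^c$. For large $A$, the form $\rho_j:=A\om_0+dd^cv_j$ is semipositive and dominates $\Ric\eta_j=\Ric\om_0-dd^cu_j+dd^cv_j$. Since $\eta_j\le\tau_j\om_0$, we have $\tr_{\om_0}\rho_j\le\tau_j\tr_{\eta_j}\rho_j$. Therefore (F5) gives
\[
\Delta_j(\log\tau_j+v_j)\ge-(A+B)\tr_{\eta_j}\om_0 .
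\]
By \eqref{barrier}, $\Delta_j(\psi-\vp_j)\ge\tr_{\eta_j}\om_0-n$ on $U$. With $D:=A+B+1$, we get
\[
\Delta_jH_j\ge\tr_{\eta_j}\om_0-nD,\qquad\text{where }H_j:=\log\tau_j+v_j+D(\psi-\vp_j).
\]
The function $H_j$ tends to $-\infty$ along $E$, so it attains its maximum in $U$. At a maximum point, $\tr_{\eta_j}\om_0\le nD$, and so
\[
\tau_j\le n\,(\tr_{\eta_j}\om_0)^{n-1}\,\frac{\eta_j^n}{\om_0^n}\le Ce^{-v_j}
\]
at that point. Hence the $H_j$ are uniformly bounded above on $U$. It follows that
\begin{equation}\label{trace}
\tau_j\le C'e^{-v-D\psi}\le C''|s_E|^{-2N}.
\end{equation}

Thus the $\vp_j$ and their $\om_0$-Laplacians are uniformly bounded on compact subsets of $U$. A subsequence converges locally uniformly on $U$, and the limit extends to a bounded $\theta$-psh function on $M$. By (F2) the limit has the same Monge-Amp\`ere measure as $\vp$, so by (F4) it differs from $\vp$ by a constant. Along this subsequence $\eta_j\to\om$ weakly on $U$, and \eqref{trace} passes to the limit.
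\end{proof}

\subsection{Stability of $T_X$}

\begin{thm}\label{polystable}
Let $\sF\subset T_X$ be a saturated subsheaf of rank $r>0$. Then $\mu(\sF)\le\mu(T_X)$. If equality holds, there is a decomposition $T_X=\sF\oplus\sF'$ whose summands are orthogonal parallel subbundles over $U$. In particular, $T_X$ is polystable.
\end{thm}

\begin{proof}
Let $W\subset U$ be the open set where $\sF$ is a subbundle $F$ of $T_U$. Its complement in $X$ has codimension at least two. Give $F$ the metric induced by $\om$, and let $\beta$ be its second fundamental form. As $\Ric\om=\om$, the $\om$-trace of the curvature of $T_U$ is the identity. With a suitable normalization of $|\beta|$, the curvature formula for a subbundle \cite[Ch.~I, \S6]{Koba} therefore gives
\begin{equation}\label{gauss}
n\,c_1(\det F,\om)\wedge\om^{n-1}=(r-|\beta|^2)\,\om^n\qquad\text{on }W.
\end{equation}

\medskip
\textbf{Step 1. An exhaustion of $W$.}
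Let $\widehat\sF\subset T_M$ be the saturated subsheaf extending $\sF|_U$. With $N$ as in Lemma~\ref{growth}, consider the line bundle
\[
L:=\det\widehat\sF\otimes\sO_M\big(-(rN+1)E\big)
\]
and the natural map $\sigma\colon L\to\wedge^rT_M$. Fix a smooth metric $h$ on $L$. The form $c_1(L,h)$ is a difference of K\"ahler forms, and $E$ is exceptional. So (F2) and the projection formula give
\begin{equation}\label{degree}
\int_Wc_1(L,h)\wedge\om^{n-1}=r\mu(\sF),\qquad\int_W\om^n=n\mu(T_X),
\end{equation}
and both integrals converge absolutely.

Let $g:=|\sigma|^2$ on $U$, where the norm is taken with respect to $h$ and $\om$. The section $\sigma$ is non-zero at a point of $U$ exactly when $\sF$ is a subbundle there, so $W=\{g>0\}$. Also, $\sigma$ vanishes to order at least $rN+1$ along $E$, so Lemma~\ref{growth} gives $g\le C|s_E|^2$. Hence $\{g\ge\delta\}$ is a compact subset of $W$ for every $\delta>0$.

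\medskip
\textbf{Step 2. The slope inequality.}
On $W$ we have $dd^c\log g=c_1(L,h)-c_1(\det F,\om)$. By \eqref{gauss},
\begin{equation}\label{bochner}
n\,dd^c\log g\wedge\om^{n-1}=n\,c_1(L,h)\wedge\om^{n-1}-r\,\om^n+|\beta|^2\om^n .
\end{equation}
Let $\chi\colon\mathbb R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The functions $\chi_j:=\chi(j+\log g)$ have compact support in $W$ and increase to $1$. By Stokes' formula,
\[
\int_W\chi_j\,dd^c\log g\wedge\om^{n-1}
=-\int_W\chi'(j+\log g)\,d\log g\wedge d^c\log g\wedge\om^{n-1}\le0 .
\]
Multiply \eqref{bochner} by $\chi_j$, integrate, and let $j\to\infty$. Dominated convergence applies to the first two terms on the right, and monotone convergence to the third. By \eqref{degree}, we obtain
\[
\mu(\sF)+\frac1{nr}\int_W|\beta|^2\om^n\le\mu(T_X).
\]

\medskip
\textbf{Step 3. The equality case.}
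If $\mu(\sF)=\mu(T_X)$, then $\beta=0$. The orthogonal projection $P$ of $T_W$ onto $F$ is then parallel, hence holomorphic. Since $T_X$ is reflexive, $P$ extends to an idempotent endomorphism of $T_X$. By continuity, it is self-adjoint and parallel on $U$. Its image is saturated and agrees with $\sF$ on $W$, so it equals $\sF$. We take $\sF':=\ker P$.

Finally, write $T_X=\bigoplus\sF_i$ with as many non-zero summands as possible. Each has slope at most $\mu(T_X)$, hence exactly $\mu(T_X)$. If some $\sF_i$ were not stable, it would contain a saturated subsheaf $\sG\neq0$ of smaller rank and of slope $\mu(T_X)$. Then $\sG$ would be a direct summand of $T_X$, and so of $\sF_i$. This contradicts maximality.
\end{proof}

\section{A splitting theorem}

\subsection{Two lemmas on products}
The first lemma is well known. The second is a geometric form of Goursat's lemma on subgroups of a direct product.

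\begin{lem}\label{product}
Let $\eta$ be a K\"ahler form on a product $B_1\times B_2$ of connected complex manifolds. Suppose that $\pr_1^*T_{B_1}$ and $\pr_2^*T_{B_2}$ are orthogonal. Then $\eta=\pr_1^*\eta_1+\pr_2^*\eta_2$ for K\"ahler forms $\eta_i$ on $B_i$. If $\Ric\eta=\eta$, then $\Ric\eta_i=\eta_i$.
\end{lem}

\begin{proof}
Take coordinates $(z_a)$ on $B_1$ and $(w_k)$ on $B_2$. As $d\eta=0$ and the mixed coefficients vanish, $\partial\eta_{a\bar b}/\partial w_k=\partial\eta_{k\bar b}/\partial z_a=0$. By conjugation, $\partial\eta_{a\bar b}/\partial\bar w_k=0$ too. The same holds with the factors exchanged, which proves the first claim. The second follows from $\Ric\eta=\pr_1^*\Ric\eta_1+\pr_2^*\Ric\eta_2$.
\end{proof}

\begin{lem}\label{goursat}
Let $p\colon Z\to X_1\times X_2$ be a finite surjective morphism of projective varieties, with $Z$ normal. Suppose that $p$ is \'etale over $V_1\times V_2$, where $V_i\subset X_i$ is a smooth dense Zariski open subset. Then there are finite covers $Y_i\to X_i$, with $Y_i$ normal, whose product factors as
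\[
Y_1\times Y_2\xrightarrow{\ f\ }Z\xrightarrow{\ p\ }X_1\times X_2,
\]
where $f$ is a quasi-\'etale cover.
\end{lem}

\begin{proof}
Let $\widetilde V_i$ be the universal cover of $V_i$, with deck group $\Gamma_i$. As $p^{-1}(V_1\times V_2)$ is connected, it is the quotient of $\widetilde V_1\times\widetilde V_2$ by a subgroup $H\subset\Gamma_1\times\Gamma_2$ of finite index. The subgroup $H_i:=H\cap\Gamma_i$ has finite index in $\Gamma_i$ and is normal in $H$. So the finite group
\[
G:=H/(H_1\times H_2)
\]
acts on $W_i:=\widetilde V_i/H_i$ by deck transformations, the class of $(\gamma_1,\gamma_2)$ acting through $\gamma_i$. Both actions are faithful. Indeed, suppose that $(\gamma_1,\gamma_2)\in H$ acts trivially on $W_1$. Then $\gamma_1\in H_1$, so $(1,\gamma_2)\in H$, and so $\gamma_2\in H_2$. The case of $W_2$ is symmetric.

By the Riemann existence theorem \cite[XII.5.1]{SGA}, finite unramified covers of a variety, and the maps between them, are algebraic. Let $Y_i$ be the normalization of $X_i$ in $\mathbb C(W_i)$. The action of $G$ extends to $Y_i$. The varieties $(Y_1\times Y_2)/G$ and $Z$ are normal, finite over $X_1\times X_2$, and isomorphic over $V_1\times V_2$. Hence they are isomorphic, and we let $f$ be the quotient map. The fixed locus of an element $\gamma\neq1$ of $G$ is $Y_1^\gamma\times Y_2^\gamma$, which has codimension at least two by faithfulness. So $f$ is quasi-\'etale.
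\end{proof}

\subsection{Parallel splittings of the tangent sheaf}

\begin{thm}\label{splitting}
Let $(X,\om)$ be a K\"ahler-Einstein $\Q$-Fano variety. Suppose that $T_U=F_1\oplus F_2$, where $F_1$ and $F_2$ are orthogonal parallel algebraic subbundles of ranks $r_1,r_2>0$. Then there are normal projective varieties $Y_i$ of dimension $r_i$ and a quasi-\'etale cover $f\colon Y_1\times Y_2\to X$ such that $f^*F_i=\pr_i^*T_{Y_i}$ on a dense Zariski open subset.
\end{thm}

\begin{proof}
The Levi-Civita connection is torsion-free, so $F_1$ and $F_2$ are involutive. By the Frobenius theorem, $U$ is locally a product whose factors are tangent to $F_1$ and $F_2$. Let $\alpha_i$ be the curvature of the metric induced by $\om$ on $\det F_i$. Lemma~\ref{product} shows that
\begin{equation}\label{alpha}
\om=\alpha_1+\alpha_2,\qquad\alpha_i\ge0,\qquad\ker\alpha_1=F_2,\qquad\ker\alpha_2=F_1 .
\end{equation}

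\medskip
\textbf{Step 1. The determinants are nef.}
As $X$ is klt, there is a small projective birational morphism $q\colon X'\to X$ with $X'$ klt and $\Q$-factorial \cite[Corollary~1.37]{Kol}. It is an isomorphism over $U$, the set $X'\setminus U$ has codimension at least two, and $K_{X'}=q^*K_X$. Choose $m>0$ such that $mK_X$ is Cartier and each $(\det F_i)^{\otimes m}$ extends to a line bundle $L_i$ on $X'$. The isomorphism $\det F_1\otimes\det F_2\simeq\det T_U$ is an isometry, and it induces
\begin{equation}\label{sum}
L_1\otimes L_2\simeq q^*\sO_X(-mK_X).
\end{equation}

Let $e_i$ be a frame of $L_i$ near any point $x\in X'$. By \eqref{alpha}, the weight $\phi_i=-\log|e_i|^2$ is psh where it is defined, that is, on $U$. By (F1), it extends to a psh function near $x$ and is bounded above there. On the other hand, $\phi_1+\phi_2$ is bounded near $x$, by \eqref{sum} and \eqref{KE}. Therefore \emph{both $\phi_1$ and $\phi_2$ are bounded near $x$}.

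So $L_i$ has a metric with locally bounded psh weights. Its pull-back to the normalization of any curve in $X'$ has subharmonic weights. Hence $L_i$ is nef.

\medskip
\textbf{Step 2. A finite morphism to a product.}
The base point free theorem \cite[Theorem~3.3]{KM} says that a nef line bundle $L$ on the projective klt variety $X'$ is semiample if $L-K_{X'}$ is nef and big. Since $-K_{X'}$ is nef and big, it applies to $L_1$ and $L_2$. Replacing $m$ by a multiple, we get morphisms $p_i'\colon X'\to\mathbb P^{N_i}$ with $(p_i')^*\sO(1)\simeq L_i$. Let $X_i$ be the image of $p_i'$.

By \eqref{sum}, the map $(p_1',p_2')$ contracts every fibre of $q$. As $X$ is normal, it descends to a morphism
\[
p=(p_1,p_2)\colon X\to X_1\times X_2 .
\]
This morphism is finite, because $p^*\sO(1,1)\simeq\sO_X(-mK_X)$ is ample.

\medskip
\textbf{Step 3. The differential of $p$.}
Let $\theta_1\in c_1(L_1)$ be the pull-back of the Fubini-Study form by $p_1'$. By Step~1, $m\alpha_i$ extends to a positive current in $c_1(L_i)$ with bounded potentials. Applying (F2) on a resolution of $X'$, we get
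\[
\int_U\theta_1\wedge\alpha_1^{r_1}\wedge\alpha_2^{r_2-1}
=m\int_U\alpha_1^{r_1+1}\wedge\alpha_2^{r_2-1}=0,
\]
since $\alpha_1$ has rank $r_1$. By \eqref{alpha}, the first integrand is a positive multiple of $\tr_\om(\theta_1|_{F_2})\,\om^n$. As $\theta_1\ge0$, it follows that $\theta_1|_{F_2}=0$. In other words, $dp_1(F_2)=0$. By symmetry, $dp_2(F_1)=0$. Thus
\begin{equation}\label{diagonal}
dp=dp_1|_{F_1}\oplus dp_2|_{F_2}\qquad\text{on }U.
\end{equation}
In particular, $\dim X_i\le r_i$. Since $p$ is finite and $r_1+r_2=n$, we conclude that $\dim X_i=r_i$ and that $p$ is surjective.

\medskip
\textbf{Step 4. End of proof.}
By generic smoothness, there is a smooth dense Zariski open subset $V_i\subset X_i$ over which $p_i|_U$ is a submersion. By \eqref{diagonal}, $p$ is \'etale at every point of $U\cap p^{-1}(V_1\times V_2)$. A quasi-\'etale cover of a smooth variety is \'etale, by purity of the branch locus \cite[X.3.1]{SGA}. So $p$ is \'etale over $V_1\times V_2$, and Lemma~\ref{goursat} provides a quasi-\'etale cover $f\colon Y_1\times Y_2\to X$. At a general point, both $f^*F_1$ and $\pr_1^*T_{Y_1}$ equal the kernel of $d(p_2\circ f)$. The same holds with the indices exchanged.
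\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Part $(i)$ is contained in Theorem~\ref{polystable}. We prove $(ii)$ by induction on $n$. If $T_X$ is stable, as it is when $n=1$, we take $f=\mathrm{id}$. Otherwise, Theorem~\ref{polystable} gives a non-trivial orthogonal parallel splitting of $T_U$. Theorem~\ref{splitting} then gives a quasi-\'etale cover
\[
f\colon Y=Y_1\times Y_2\to X,\qquad0<\dim Y_i<n .
\]

Since $K_Y=f^*K_X$, the variety $Y$ is $\Q$-Fano \cite[Proposition~5.20]{KM}. The positive current $f^*\om\in c_1(Y)$ has bounded potentials, and it is a smooth K\"ahler-Einstein form off a subvariety of codimension at least two. Any such current is a K\"ahler-Einstein metric, and in particular a K\"ahler form on all of $Y_\reg$ \cite[Lemma~3.6 and Proposition~3.8]{BBEGZ}.

The two factors of $Y_\reg=(Y_1)_\reg\times(Y_2)_\reg$ are orthogonal for $f^*\om$ on a dense subset, hence everywhere. By Lemma~\ref{product},
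\begin{equation}\label{isometry}
f^*\om=\pr_1^*\om_1+\pr_2^*\om_2\qquad\text{on }Y_\reg,
\end{equation}
where $\om_i$ is a K\"ahler form on $(Y_i)_\reg$ with $\Ric\om_i=\om_i$.

Pick a smooth point $y\in Y_2$. Near the slice $Y_1\times\{y\}$, the variety $Y$ is the product of $Y_1$ with a manifold. So $K_Y$ restricts to $K_{Y_1}$ on the slice, and $Y_1$ is klt. Thus $Y_1$ is $\Q$-Fano. Now restrict to the slice the metric on $-K_Y$ whose curvature is $f^*\om$. We get a metric on $-K_{Y_1}$ with locally bounded psh weights, whose curvature on $(Y_1)_\reg$ is $\om_1$. Hence $\om_1$ is a K\"ahler-Einstein metric on $Y_1$, and likewise $\om_2$ on $Y_2$. Neither side of \eqref{isometry} has mass on the singular locus, so the equality holds on $Y$.

By induction, $(Y_1,\om_1)$ and $(Y_2,\om_2)$ have quasi-\'etale covers $f_1$ and $f_2$ as in $(ii)$. Then $f\circ(f_1\times f_2)$ is the required cover of $X$.
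\end{proof}

\end{document}
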